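# Closed Formulae for Pushforwards of Logarithmic Forms via Scattering Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several canonical forms of positive geometries arise by pushing logarithmic forms on $\mathcal M_{0,n}$ forward through the scattering equations. Łukowski, Moerman and Stalknecht gave three algorithms for such pushforwards, each requiring a Gröbner basis. We evaluate the pushforward of every logarithmic form in closed form, for all multiplicities and all form degrees. For generic kinematics the result is a sum over boundary strata weighted by Euler characteristics, and it holds on any smooth very affine variety. In four dimensions we compute each helicity sector separately, as a coefficient of a sum over trees with a parameter $t$. At $t=1$ this sum is the CHY pushforward. At $t=-1$, on three-dimensional kinematics, it gives the ABJM pushforward, which is therefore an alternating sum of four-dimensional sectors.

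## 1 Introduction

The scattering equations associate $(n-3)!$ points of the moduli space $\mathcal M_{0,n}$ to generic massless kinematics [1]. Summing a differential form over these points gives a form on kinematic space, its pushforward. The Parke–Taylor form yields the ABHY associahedron form in this way [2]. The four- and three-dimensional equations play the same role for the momentum amplituhedra of $\mathcal N=4$ SYM and ABJM theory [3, 4].

Łukowski, Moerman and Stalknecht [5] showed how to push forward rational forms of any degree without solving the equations. Their three methods start from a Gröbner basis, which they report to be practically out of reach symbolically beyond $n=6$. They asked for a way to avoid Gröbner bases, and proposed a web of relations among the pushforwards in different dimensions.

For generic kinematics, closed formulae are known at the extreme degrees. In degree zero the pushforward counts solutions, and Huh identified this count with an Euler characteristic on any smooth very affine variety [6]. The top degree is treated in [2] for $\mathcal M_{0,n}$ and by Lam [7] for hyperplane arrangements. Degree one is a stationary-phase counterpart of the determinant formulae of Varchenko [8] and Loeser–Sabbah [9], and we claim no novelty there. Certain forms of intermediate degree were studied, modulo exact terms, in [10].

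Less is known in fixed spacetime dimension. The solutions in each sector were counted in [11]. The reduced momentum amplituhedron forms are built recursively in [12], and all-multiplicity expressions are recorded for the MHV and $\overline{\text{MHV}}$ sectors in [13].

We prove three results for logarithmic forms, a class that contains all the canonical forms used as examples in [5].

- Theorem 1 gives the pushforward in every degree, on every smooth very affine variety.
- Theorem 2, the main result, gives it in every degree and every four-dimensional helicity sector.
- Theorem 3 expresses the three-dimensional pushforwards through the four-dimensional ones.

Section 2 fixes notation, and Sections 3–5 contain the three theorems. Section 6 compares them with the algorithms of [5], and Section 7 applies them to positive geometries. Quoted results are stated in Appendix A.

## 2 Mathematical Preliminaries

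**Residues.** Let $E$ be a prime divisor with local equation $\epsilon$. A rational form $\alpha$ has at most a *logarithmic pole* along $E$ if $\alpha=\mathrm d\log\epsilon\wedge\alpha'+\alpha''$, with $\alpha',\alpha''$ regular at the generic point of $E$. Then $\mathrm{Res}_E\,\alpha=\alpha'|_E$, and $\alpha$ is regular there if this residue vanishes. We write $\alpha\equiv\beta$ when $\alpha-\beta$ is $\epsilon$ times a form with at most a logarithmic pole. This relation respects wedge products and residues.

**Pushforwards.** Let $q:Z\to Y$ be a proper map of irreducible complex varieties of equal dimension, with $Z$ normal and $Y$ smooth. The pushforward $q_*\alpha$ is the sum of the pullbacks of $\alpha$ by the local inverses of $q$. It is zero if $q$ is not dominant. The following lemma is standard (cf. [14]).

**Lemma 1.** *Let $\mathcal D\subset Y$ be a prime divisor. Suppose $\alpha$ has at most logarithmic poles along the prime divisors $E\subset Z$ with $q(E)=\mathcal D$. Then $q_*\alpha$ has at most a logarithmic pole along $\mathcal D$, and*
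$$\mathrm{Res}_{\mathcal D}\,q_*\alpha=\sum_E (q|_E)_*\mathrm{Res}_E\,\alpha .$$

*Proof.* Suppose $q$ is dominant. Over a generic point of $\mathcal D$ it is finite, with local form $(u,\tau)\mapsto(\epsilon,\tau)=(u^m,\tau)$. Expand $\alpha$ in terms $u^j\,\mathrm d\log u\wedge\gamma(\tau)$ and $u^j\gamma(\tau)$ with $j\ge0$. The sum over the $m$ roots kills these unless $m$ divides $j$. In that case it gives $\epsilon^{j/m}\mathrm d\log\epsilon\wedge\gamma$ and $m\epsilon^{j/m}\gamma$, which proves the claim.

If $q$ is not dominant, the right side is empty unless $q(Z)=\mathcal D$. Then the generic fibre is a complete curve, on which $\alpha$ defines a one-form with values in forms on $\mathcal D$. The right side is the sum of its residues, so it vanishes. ∎

**Trees.** For a set $S$ of at least three labels, let $\mathcal A(S)$ be the algebra of logarithmic forms on $\mathcal M_{0,S}$. It is generated by the $\mathrm d\log$'s of cross-ratios. A *split* is a partition $A|A^c$ with both parts of size at least two. It labels a boundary divisor $D_A$ of $\overline{\mathcal M}_{0,S}$.

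A set $T=\{e_1,\dots,e_r\}$ of compatible splits is the set of internal edges of a tree. A vertex $v$ of this tree has a set $S_v$ of $n_v\ge3$ legs. The iterated residue $\mathrm{Res}_T=\mathrm{Res}_{e_r}\cdots\mathrm{Res}_{e_1}$ maps $\mathcal A(S)$ to the graded tensor product $\bigotimes_v\mathcal A(S_v)$.

Attach a kinematic function $f_e$ to each edge. Attach to each vertex a degree-preserving linear map $\phi_v$ from $\mathcal A(S_v)$ to kinematic forms. Define
$$\mathsf R_T(f_e;\phi_v)\,\omega=\mathrm d\log f_{e_1}\wedge\dots\wedge\mathrm d\log f_{e_r}\wedge\Big(\bigotimes_v\phi_v\Big)(\mathrm{Res}_T\,\omega).\tag{2.1}$$
A scalar in place of $\phi_v$ means the map that multiplies constants by that scalar and kills forms of positive degree.

Residues anticommute, as do one-forms. Hence (2.1) does not depend on the order of the edges. For the same reason, inserting one such expression at a vertex of another gives the expression for the combined tree, with no sign.

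For $f\in S$ and $|S|\ge4$, the residue theorem in the variable $z_f$ gives
$$\sum_{g\ne f}\mathrm{Res}_{\{f,g\}}\,\omega=0\quad\text{in }\mathcal A(S\setminus f).\tag{2.2}$$

**Scattering equations.** These state that $\sigma_s=\sum_{i<j}s_{ij}\,\mathrm d\log(z_i-z_j)$ vanishes. We regard $\sigma_s$ as a section of the logarithmic cotangent bundle of $\overline{\mathcal M}_{0,n}$. Its residue along $D_A$ is the Mandelstam variable $s_A$, so a solution can lie on $D_A$ only if $s_A=0$. In that case the equations on $D_A$ are the scattering equations of the two subprocesses.

## 3 Pushforwards via Boundary Residues

Let $U\subset(\mathbb C^*)^m$ be a smooth closed subvariety, and let $u_1,\dots,u_m$ be the torus coordinates. Write $\mathcal I_*$ for the pushforward to $a\in\mathbb C^m$ through the zeros on $U$ of
$$\sigma_a=\sum_j a_j\,\mathrm d\log u_j .$$
Choose any smooth projective compactification $X$ of $U$ whose boundary $D=\bigcup D_i$ has simple normal crossings. Put $b_i(a)=\mathrm{Res}_{D_i}\sigma_a$. This linear function is non-zero, because $U$ is closed in the torus and so some $u_j$ has a zero or pole along $D_i$.

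A *stratum* $Z$ of codimension $p$ is a component of some $D_{i_1}\cap\dots\cap D_{i_p}$. Let $Z^\circ$ be its complement to the other boundary divisors, and set $\beta(Z)=(-1)^{\dim Z}\chi(Z^\circ)$. The iterated residue along $Z$ of a logarithmic $p$-form is a constant.

**Theorem 1.** *For every $\omega\in H^0(X,\Omega_X^p(\log D))$,*
$$\mathcal I_*\omega=\sum_{\operatorname{codim}Z=p}\beta(Z)\;\mathrm{Res}_Z\,\omega\;\;\mathrm d\log b_{i_1}\wedge\dots\wedge\mathrm d\log b_{i_p}.\tag{3.1}$$
*In particular, for the CHY scattering equations and $\omega\in\mathcal A([n])$ of degree $p$,*
$$\mathcal I_{n*}\omega=\sum_{|T|=p}\ \prod_v(n_v-3)!\;\;\mathrm{Res}_T\,\omega\;\bigwedge_{e\in T}\mathrm d\log s_e .\tag{3.2}$$

For arrangements, the weights $\beta(Z)$ are up to sign those of the Chern–Schwartz–MacPherson cycles of [15].

**Example 1:** Take $n=6$ and $u=z_{12}z_{34}/(z_{13}z_{24})$, where $z_{ij}=z_i-z_j$. Two-particle splits have weight $2$ and three-particle splits have weight $1$. Thus (3.2) reads
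$$\mathcal I_{6*}\,\mathrm d\log u=2\,\mathrm d\log\frac{s_{12}s_{34}}{s_{13}s_{24}}+\mathrm d\log\frac{s_{125}s_{126}}{s_{135}s_{136}} .$$

*Proof of Theorem 1.* **Step 1.** We first prove (3.1) for any linear family of logarithmic one-forms $\sigma_a$, $a\in K$, that generates $\Omega^1_X(\log D)$ at every point of $X$. This step extends Lam's top-degree argument [7].

The pairs $(x,a)$ with $\sigma_a(x)=0$ form a vector bundle $\mathcal Z$ over $X$, as in [6]. It has the same dimension as $K$ and is proper over $K$. We induct on $p$. For $p=0$, the degree of $\mathcal Z\to K$ is the top Chern number of $\Omega^1_X(\log D)$, which is $\beta(X)$ by Theorem A.1.

Let $p\ge1$. The pullback of $\omega$ to $\mathcal Z$ has poles only along the divisors $\mathcal Z|_{D_i}$. Consider the residue sequence
$$0\to\Omega^1_{D_i}(\log)\to\Omega^1_X(\log D)|_{D_i}\to\mathcal O_{D_i}\to0 .$$
It shows that $\mathcal Z|_{D_i}$ is the analogous bundle for $D_i$, with the generating family $\{a:b_i(a)=0\}$. By Lemma 1, $\mathcal I_*\omega$ has only logarithmic poles, along the hyperplanes $b_i=0$. Its residue on such a hyperplane is the sum of the pushforwards of $\mathrm{Res}_{D_j}\omega$ over all $j$ with $b_j\propto b_i$.

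Generation also implies that the functions $b_{i_1},\dots,b_{i_p}$ of any stratum are linearly independent. So at most one of them is proportional to $b_i$. By induction, the right side of (3.1) has the same residue as the left.

The difference of the two sides is therefore a polynomial $p$-form on $K$. It is invariant under constant rescalings of $a$, so it vanishes.

**Step 2.** In general the forms $\sigma_a$ generate only over $U$. We add divisors until Step 1 applies, and remove them by induction on $r=\dim X$. The case $r=0$ is trivial.

Choose a line bundle $L$ such that $L$ and all $L(-D_i)$ are very ample. Take $r+\dim H^0(L)$ generic sections of $L$. For each $i$, also take $r+1$ generic sections of $L$ vanishing on $D_i$. Their zero loci add divisors $H_j$ to $D$, and the union has simple normal crossings by Bertini's theorem.

Let $\sigma_{a,c}$ be $\sigma_a$ plus a linear combination, with coefficients $c$, of the $\mathrm d\log$'s of ratios of these sections. At most $r$ of the $H_j$ pass through any point. Hence the sections of the first kind that do not vanish there span $H^0(L)$, and their ratios supply all regular covectors. The remaining ratios supply all residues. So Step 1 applies to $\sigma_{a,c}$ with the enlarged boundary.

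Now set $c=0$ in the resulting identity, and write $H_J=\bigcap_{j\in J}H_j$, with $H_\emptyset=X$.

On the right side, strata inside some $H_j$ drop out, because $\omega$ has no pole there. The other strata have weights given by
$$\chi\Big(Z^\circ\setminus\bigcup_j H_j\Big)=\sum_J(-1)^{|J|}\chi(Z^\circ\cap H_J).$$
The right side is thus the sum over $J$ of the right sides of (3.1) for $U\cap H_J$.

On the left side, for generic $a$ the logarithmic section $\sigma_{a,0}$ has no zeros on $D$. Its zeros are the zeros of the restrictions $\sigma_a|_{U\cap H_J}$. Near one of these take coordinates $(h_j)_{j\in J}$ and $\tau$, where $h_j$ defines $H_j$, and write $\sigma_a=\mathrm dW$. The equations are $h_j\partial_{h_j}W=0$ and $\partial_\tau W=0$, with Jacobian
$$\prod_{j\in J}\partial_{h_j}W\cdot\det\partial^2_\tau W .$$

The pairs consisting of $a$ and a zero on $U\cap H_J$ form a vector bundle over $U\cap H_J$, of total dimension $m$. The conditions $\partial_{h_j}W=0$, or lying on a further $H_l$, define subvarieties of smaller dimension, since the $\sigma_a$ generate over $U$. They therefore fail for generic $a$. The Hessian is non-zero for generic $a$ by generic smoothness.

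All zeros are thus simple and deform uniquely with $(a,c)$. So at $c=0$ the left side is the sum over $J$ of the pushforwards of $\omega|_{H_J}$. The terms with $J\neq\emptyset$ agree on the two sides by induction. The terms with $J=\emptyset$ give (3.1).

Finally, (3.2) follows from $\chi(\mathcal M_{0,n})=(-1)^{n-3}(n-3)!$. ∎

## 4 Pushforwards via the Four-Dimensional Scattering Equations

Let $Y_n$ be the space of pairs of rank-two $2\times n$ matrices $(\lambda,\tilde\lambda)$ with $\lambda\tilde\lambda^T=0$. Put $P_i=\lambda_i\tilde\lambda_i^T$ and $P_A=\sum_{i\in A}P_i$, so that $s_A=\det P_A$. The scattering equations say that the matrix
$$N(z)=\sum_iP_i\prod_{j\ne i}(z-z_j)$$
has zero determinant, or equivalently that $N=\rho\,\tilde\rho^{\,T}$ for two polynomial spinors. We read polynomials as binary forms, so that $N$ has degree $n-2$.

Let $\Gamma_d$ be the space of triples $(z,\rho,\tilde\rho)$ with $\deg\rho=d$ and non-zero momenta, modulo $\mathsf{SL}(2)$ and opposite rescalings of the two spinors. It is smooth and irreducible, and its dimension $3n-4$ is that of momentum space. It defines the helicity sector $k=d+1$.

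Write $\mathcal I_{n,k*}$ for the pushforward through sector $k$, and set
$$F_n=\sum_{k=2}^{n-2}t^{k-2}\,\mathcal I_{n,k*}.$$
By Theorem A.2, $F_n(1)=E_{n-3}(t)$. Here $E_m$ is the Eulerian polynomial: $E_0=E_1=1$, $E_2=1+t$, $E_3=1+4t+t^2$, and so on.

**The Formula.** For a set of particles $A$, write
$$P_A=\begin{pmatrix}x_A&\bar y_A\\ y_A&\bar x_A\end{pmatrix},\qquad w_A=\frac{y_A}{x_A},\qquad h_A=\frac{s_A}{x_A}=\bar x_A-w_A\bar y_A .$$
For a single particle, $w_i=\lambda_i^2/\lambda_i^1$ and $h_i=0$. In general $w_A$ is the off-shell spinor of Cachazo, Svrček and Witten [16]. Replacing $A$ by $A^c$ fixes $w_A$ and flips the signs of $x_A$ and $h_A$.

Each leg $f$ of a vertex stands for the set of particles behind it, and so carries values $x_f$ and $w_f$. For a vertex with legs $S$, define two maps on $\mathcal A(S)$:
$$\mathsf H_S=\sum_Tt^{|T|}\,\mathsf R_T\big(x_e;\,E_{n_v-3}(t)\big),\tag{4.1}$$
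$$\mathsf V_S=\sum_\pi(1-t)^{|S|-|\pi|}\,\mathsf R_{T_\pi}\big(w_b-w_{b'};\ \mathsf H_\pi,\ \mathrm{ev}_B\big).\tag{4.2}$$
The first sum runs over all trees on $S$, including the tree with no edges. The second runs over partitions $\pi$ of $S$ into at least three blocks, with the following rules.

- The tree $T_\pi$ has a central vertex whose legs are the blocks. This vertex carries $\mathsf H_\pi$.
- Each block $B$ with $|B|\ge2$ gives an outer vertex, with legs $B\cup\{*\}$, carrying $\mathrm{ev}_B$. This map evaluates top-degree forms at $z_b=w_b$, $z_*=\infty$, and kills forms of lower degree.
- The edge leading to $B$ carries $w_b-w_{b'}$, for any two distinct $b,b'\in B$.

The last choice is immaterial, because two choices differ by a function on $\mathcal M_{0,B\cup\{*\}}$ and $\mathrm{ev}_B$ produces a top form. Note that $\mathsf V_S=1$ when $|S|=3$.

**Theorem 2.** *For all $n\ge4$, and on logarithmic forms of every degree, $F_n$ equals*
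$$\Phi_n:=\sum_Tt^{|T|}\,\mathsf R_T\big(h_e;\,\mathsf V_{S_v}\big),\tag{4.3}$$
*where $T$ runs over all trees on $[n]$.*

At $t=1$ we have $\mathsf V=\mathsf H$. Since $h_ex_e=s_e$, formula (4.3) then reduces to (3.2).

**Example 2:** Let $u$ be a cross-ratio, and let $u(\lambda)$ be its value at $z_i=w_i$. In degree one, (4.3) becomes
$$F_n(\mathrm d\log u)=t\sum_{A|A^c}E_{|A|-2}\,E_{n-|A|-2}\;\mathrm{ord}_{D_A}(u)\;\mathrm d\log s_A+(1-t)E_{n-4}\;\mathrm d\log u(\lambda).\tag{4.4}$$
For Example 1, the sectors $k=2$ and $k=4$ give $\mathrm d\log u(\lambda)$ and $\mathrm d\log u(\tilde\lambda)$. The four solutions with $k=3$ give
$$\mathrm d\log\frac{s_{12}s_{34}s_{125}s_{126}}{s_{13}s_{24}s_{135}s_{136}} .$$

We prove Theorem 2 by comparing poles, which takes three lemmas. For a partition of $[n]$ into parts $A,B,C$ with at most one singleton, let $\Delta_{ABC}$ be
$$x_Ay_B-x_By_A=\sum_{a\in A,\;b\in B}\langle ab\rangle\,\tilde\lambda_a^1\tilde\lambda_b^1,$$
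divided by $\tilde\lambda^1_c$ if one part is $\{c\}$. Up to sign, it is symmetric in the three parts.

**Lemma 2.** *For $n\ge5$, the following functions define distinct, reduced, irreducible divisors in $Y_n$:*
$$\langle ij\rangle,\quad[ij],\quad s_A\ (3\le|A|\le n-3),\quad\lambda_i^1,\quad x_A\ (2\le|A|\le n-2),\quad\Delta_{ABC}.$$

*Proof.* The ring $\mathbb C[\lambda,\tilde\lambda]/(\lambda\tilde\lambda^T)$ is a graded complete intersection. It is singular only where both matrices have rank at most one, which is in codimension $2n-5\ge5$. By Theorem A.3 it has unique factorization.

If a connected group preserves an element up to scale, it does the same for each prime factor. We apply this to the little group, the rescalings of the four rows, and the two copies of $\mathsf{SL}(2)$.

The functions $\lambda_i^1$, $\langle ij\rangle$ and $[ij]$ are then irreducible by degree. A factorization of $s_A$ would make it a multiple of some $\langle ij\rangle[ij]$. A factorization of $x_A$ would make it a multiple of some $x_i$.

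Exactly one prime factor of $x_Ay_B-x_By_A$ involves $\lambda$, and the others are of the form $\tilde\lambda_c^1$. Little-group weights forbid a repeated factor $\tilde\lambda_c^1$. Suppose $\{c\}$ is not a part. Keep one particle other than $c$ in each part, and set the remaining $\tilde\lambda_j$ to zero. The function stays non-zero, so $\tilde\lambda^1_c$ does not divide it.

It remains to see that different labels give non-proportional functions, also when compared with $s_{ij}$ and $x_i$. For the $x_A$ this is clear. For two different splits, keep four momenta that the first separates into two pairs and the second does not separate in the same way. For two different tripartitions, keep three momenta that only the first separates completely. Degrees and weights distinguish the remaining cases. ∎

**Lemma 3.** *For $n\ge5$, the form $F_n(\omega)$ has at most logarithmic poles, along the following divisors only:*

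| divisor | residue |
|---|---|
| $s_A=0$, $\;3\le\lvert A\rvert\le n-3$ | $t\,(F_L\otimes F_R)\,\mathrm{Res}_A\,\omega$ |
| $[ij]=0$ | $t\,F_{n-1}\,\mathrm{Res}_{\{i,j\}}\,\omega$ |
| $\langle ij\rangle=0$ | $F_{n-1}\,\mathrm{Res}_{\{i,j\}}\,\omega$ |

*Here $L$ and $R$ are the two subprocesses, and in $F_{n-1}$ the momenta $P_i,P_j$ are replaced by their sum.*

*Proof.* Apply Lemma 1 to the normalized closure of each sector in $\overline{\mathcal M}_{0,n}\times Y_n$. Only solutions on the boundary contribute to residues. These require some $s_A=0$, so only the listed divisors can be poles.

Let $\mathcal D$ be one of them. By Lemma 2, exactly one Mandelstam variable $s_A$ vanishes on $\mathcal D$, and it does so simply. At a generic point of $\mathcal D$, each subprocess with at least four particles has generic kinematics, since any such subprocesses can be glued after a Lorentz transformation. The boundary solutions are therefore pairs of simple solutions, by Theorem A.2.

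Near one of them choose coordinates $(u,\tau)$ on $\overline{\mathcal M}_{0,n}$ with $D_A=\{u=0\}$. One scattering equation reads $s_A+O(u)=0$. The others have non-zero $\tau$-Jacobian. We can thus solve for $s_A$ and $\tau$ in terms of $u$ and coordinates on $\mathcal D$. So the solution space is smooth at this point, and its divisor $u=0$ maps locally isomorphically to $\mathcal D$. Its contribution is $\mathrm{Res}_A\,\omega$ evaluated on the pair of solutions.

To find its sector, consider $\sum_iP_i\,\mathrm dz/(z-z_i)$. This extends over stable curves as a section of the dualizing sheaf twisted by the punctures. On the limiting curve it has no zeros. For a component with at least four special points this is Theorem A.2. For a component with three, it follows from the linear independence of $P_i$ and $P_j$.

Its column space therefore defines a family of maps to $\mathbb P^1$, whose degree is constant. Hence this branch belongs to $\Gamma_d$ with $d=d_L+d_R$, and $t^{d-1}=t\cdot t^{d_L-1}\,t^{d_R-1}$. A three-point component has degree $1$ on $[ij]=0$ and degree $0$ on $\langle ij\rangle=0$. This gives the table. ∎

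**Lemma 4.** *Suppose that along a divisor the $w_f$ of a vertex $S$ are generically finite and distinct, and the $x_e$ of its splits are non-zero, apart from one of the following exceptions.*

*(a) One difference $w_f-w_g$ has a simple zero, and $|S|\ge4$. Then, up to regular terms,*
$$\mathsf V_S=(1-t)\,\mathrm d\log(w_f-w_g)\wedge\mathsf V_{S'}\,\mathrm{Res}_{\{f,g\}},$$
*where $S'$ has $f,g$ merged into one leg with values $x_f+x_g$ and $w_f$.*

*(b) For one leg $f$, $x_f$ has a zero and $w_f$ has a pole. Then $\mathsf V_S\equiv\mathsf V^f_S$, where $\mathsf V^f_S$ is the part of (4.2) in which $\{f\}$ is a block. In particular $\mathsf V_S$ has no pole.*

*Proof.* (a) Only partitions with $f$ and $g$ in a common block $B$ have a pole. These correspond bijectively to partitions of $S'$. If $B=\{f,g\}$, the pole comes from the edge factor. Otherwise choose $\{b,b'\}\ne\{f,g\}$, and the pole is that of $\mathrm{ev}_B$ along $D_{\{f,g\}}$. In both cases we obtain the corresponding term of $\mathsf V_{S'}$, with one extra factor $1-t$.

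(b) The terms of $\mathsf V_S^f$ are regular. Every other partition arises uniquely from a partition $\pi'$ of $S\setminus f$ by adding $f$ to a block $B'$. Let $B=B'\cup\{f\}$ and $b\in B'$. Put $w_f-w_b$ on the edge to $B$, and note that $\mathrm d\log(w_f-w_b)\equiv\mathrm d\log w_f$.

If $|B'|\ge2$, the point at which $\mathrm{ev}_B$ evaluates tends to $D_{B'}$. A local equation of this divisor is $u=(w_b-w_{b'})/(w_f-w_b)$, with $b'\in B'$. A top form $\theta$ satisfies $\theta\equiv\mathrm d\log u\wedge\mathrm{Res}_{B'}\theta$, and
$$\mathrm d\log(w_f-w_b)\wedge\mathrm d\log u\equiv\mathrm d\log w_f\wedge\mathrm d\log(w_b-w_{b'}).$$
So the factor for $B$ becomes the usual factor for $B'$, together with an edge carrying $w_f$ that joins $f$ to $B'$. If $|B'|=1$ it already has this form.

Also $x_B\equiv x_{B'}$. For fixed $\pi'$, all these terms therefore have the same outer factors, and their central factors add up to
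$$(1-t)\,\mathrm d\log w_f\wedge\mathsf H_{\pi'}\sum_{B'\in\pi'}\mathrm{Res}_{\{f,B'\}} .$$
This vanishes by (2.2). ∎

*Proof of Theorem 2.* In degree zero both sides equal $E_{n-3}(t)$.

For $n=4$ the only solution is $z_i=w_i$. In degree one, (4.3) is the right side of (4.4). By (3.2) it equals $t\,\omega(\lambda)+(1-t)\,\omega(\lambda)=\omega(\lambda)$, as required.

Let $n\ge5$, and assume the theorem for fewer particles. The terms of $\Phi_n(\omega)$ are $\mathrm d\log$ forms in the $s_e$, the $x_e$, and differences $w_f-w_g$ at vertices with at least four legs. Their poles are therefore among the divisors of Lemma 2. We take these in turn.

*The divisors $s_A=0$ and $[ij]=0$.* The pole comes only from $h_A$, where $A=\{i,j\}$ in the second case. Cutting this edge gives the residue $t\,(\Phi_L\otimes\Phi_R)\mathrm{Res}_A\,\omega$, with $\Phi_3=1$. This agrees with Lemma 3 by induction.

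*The divisor $\langle ij\rangle=0$.* Trees containing the edge $\{i,j\}$ contribute $t\,\Phi_{n-1}\mathrm{Res}_{\{i,j\}}\omega$. Trees in which $i$ and $j$ meet at a larger vertex contribute $(1-t)\,\Phi_{n-1}\mathrm{Res}_{\{i,j\}}\omega$, by Lemma 4(a). The sum agrees with Lemma 3.

*The divisor $\lambda_i^1=0$.* There is no pole, by Lemma 4(b).

*The divisor $x_A=0$.* Here $w_A$ has a pole. Two kinds of term are singular.

In the first kind, $A$ is an edge of $T$ and carries $t\,\mathrm d\log h_A$. By Lemma 4(b), we may keep only the partitions at its two ends in which this edge is a block by itself.

In the second kind, $A$ is an edge inside some $\mathsf H_\pi$ and carries $t\,\mathrm d\log x_A$. Cutting it there gives a bijection with the surviving terms of the first kind, and all other factors are preserved.

Each pair thus combines to $t\,\mathrm d\log s_A$ times a regular form. There is no pole.

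*The divisor $\Delta_{ABC}=0$.* Here $w_A=w_B=w_C$. Since $h=\bar x-w\bar y$, momentum conservation gives
$$h_A+h_B+h_C=0\quad\text{on the divisor}.\tag{4.5}$$
A term is singular exactly when two of $A,B,C$ are legs of a vertex of valence at least four. Such trees arise uniquely from a tree $T_0$ having a cubic vertex with legs $A,B,C$, by contracting one of the internal edges at that vertex.

Fix $T_0$ and put $\eta_A=\mathrm d\log h_A$. By Lemma 4(a), the residues of its contractions share a common factor. If no part is a singleton, there are three contractions, and this factor multiplies
$$\eta_A\wedge\eta_B+\eta_B\wedge\eta_C+\eta_C\wedge\eta_A .$$
This vanishes by (4.5), because $h_A/h_C$ and $h_B/h_C$ are functionally dependent. If $C$ is a singleton, there are two contractions, and the factor multiplies $\eta_B-\eta_A$. This also vanishes by (4.5), since $h_C=0$.

We conclude that $G=F_n(\omega)-\Phi_n(\omega)$ is regular on $Y_n$. It extends to the vector bundle in which $\tilde\lambda$ may have any rank, since the added locus has codimension $n-3\ge2$. It is invariant under constant rescalings of $\tilde\lambda$, so it is pulled back from the space of rank-two matrices $\lambda$. There it extends to a polynomial form on $\mathbb C^{2n}$ that is invariant under rescalings of $\lambda$. In positive degree such a form vanishes. ∎

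## 5 Pushforwards via the Three-Dimensional Scattering Equations

Three-dimensional kinematics is the locus $\tilde\lambda=\lambda$. There $N$ is symmetric, so each solution has
$$N=g\,\rho_0\rho_0^T,\qquad\deg\rho_0=j\ge1,\qquad\deg g=n-2-2j,$$
where $\rho_0$ has no zeros. Let $\mathcal J_{n,j*}$ be the pushforward through the distinct solutions of type $j$. For even $n$, the type $j=n/2-1$ consists of all solutions of the ABJM scattering equations, and we write $\mathcal I^{3D}_{n*}$ for its pushforward.

**Theorem 3.** *For $n\ge5$ and every logarithmic form $\omega$,*
$$\Phi_n(\omega)\big|_{\tilde\lambda=\lambda}=\sum_jt^{j-1}(1+t)^{n-2-2j}\,\mathcal J_{n,j*}\omega.\tag{5.1}$$
*In particular, for even $n$,*
$$\mathcal I^{3D}_{n*}\omega=(-1)^{n/2}\,\Phi_n(\omega)\big|_{t=-1,\ \tilde\lambda=\lambda}=\sum_k(-1)^{k-n/2}\,\mathcal I_{n,k*}\omega\,\big|_{\tilde\lambda=\lambda}.\tag{5.2}$$

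The polynomials in (5.1) are linearly independent, so it determines every $\mathcal J_{n,j*}$. Its degree-zero case is the binomial counting of [11]. To lift that counting to forms, we show that each sector is unramified over the three-dimensional locus.

**Example 3:** For the form of Example 1, the two-particle poles cancel in (5.2). What remains is
$$\mathcal I^{3D}_{6*}\,\mathrm d\log u=\mathrm d\log\frac{s_{125}s_{126}}{s_{135}s_{136}} .$$

*Proof of Theorem 3.* None of the functions in Lemma 2 vanishes identically when $\tilde\lambda=\lambda$, as one sees by keeping four momenta. So (4.3) can be restricted to this locus.

Where all $s_A\ne0$ there are no boundary solutions, and the map from $\Gamma_d$ to momentum space is proper. The triples $(z,g,\rho_0)$, modulo $\mathsf{SL}(2)$ and scaling, form a space of dimension $2n-3$. This is also the dimension of three-dimensional momentum space. Over a generic point of the latter, $g$ therefore has distinct roots and the space of triples is unramified.

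The points of $\Gamma_d$ over a solution of type $j$ have $\rho=g_1\rho_0$ and $\tilde\rho=g_2\rho_0$ with $g=g_1g_2$. There are $\binom{n-2-2j}{d-j}$ of them.

Take a tangent vector to $\Gamma_d$ at such a point with all $\delta P_i=0$. Then $\delta N$ is symmetric, which means
$$g_2\langle\delta\rho\,\rho_0\rangle=g_1\langle\delta\tilde\rho\,\rho_0\rangle .$$
Since $g_1$ and $g_2$ are coprime, the two brackets equal $g_1f$ and $g_2f$ for some $f$ of degree $2j$.

The map $\delta\rho_0\mapsto\langle\delta\rho_0\,\rho_0\rangle$ has a $(2j+2)$-dimensional source and a one-dimensional kernel. It is therefore onto forms of degree $2j$, and we may write $f=\langle\delta\rho_0\,\rho_0\rangle$. It follows that, for some $\delta g_1$ and $\delta g_2$,
$$\delta\rho=g_1\delta\rho_0+\delta g_1\,\rho_0,\qquad\delta\tilde\rho=g_2\delta\rho_0+\delta g_2\,\rho_0 .$$
The tangent vector thus comes from a deformation of $(z,g_1,g_2,\rho_0)$. The induced deformation of $(z,g,\rho_0)$ fixes the momenta, so it is trivial. As $g_1$ and $g_2$ are coprime, the original vector is trivial too.

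Hence $\Gamma_d$ is proper and étale near a generic three-dimensional point. Each of its local branches restricts to the corresponding three-dimensional solution. Summing over the branches with weight $t^{d-1}$ and using Theorem 2 gives (5.1). Setting $t=-1$ gives (5.2). ∎

## 6 Computational Considerations

The methods of [5] work in a quotient ring of dimension $(n-3)!$. Formula (3.2) needs only orders of vanishing. For $\omega=\mathrm d\log u_1\wedge\dots\wedge\mathrm d\log u_p$ with cross-ratios $u_j$,
$$\mathrm{Res}_T\,\omega=\det\big(\mathrm{ord}_{D_{e_i}}u_j\big),$$
and each entry is $0$ or $\pm1$. There are at most $2^{p(n-1)}$ trees with $p$ edges. Formula (4.3) similarly uses only residues and substitutions. Neither formula requires elimination, numerical sampling or rational reconstruction.

The price is a restriction on the input. Forms with higher-order poles, or with poles in the interior, are not covered, whereas the algorithms of [5] accept them.

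## 7 Examples

### 7.1 The ABHY Associahedron and Lower Forms

Pull the five-point Parke–Taylor form $\omega_5^{\rm WS}$ back to $\mathcal M_{0,n}$ by forgetting the particles $6,\dots,n$. Its non-zero double residues equal $1$ on the ordered pairs of splits $(\{1,2\}\cup N_1,\ \{3,4\}\cup N_2)$ and their images under rotations of $1,\dots,5$. By (3.2),
$$\mathcal I_{n*}\omega_5^{\rm WS}=\sum_{\rm cyclic}\ \sum_{N_1\sqcup N_2\sqcup N_3=\{6,\dots,n\}}|N_1|!\,|N_2|!\,|N_3|!\;\;\mathrm d\log s_{12N_1}\wedge\mathrm d\log s_{34N_2}.$$
For $n=5$ this is the ABHY form that [5] computes with a Gröbner basis. For $n\ge6$ it is an exact pushforward in intermediate degree.

### 7.2 Momentum Amplituhedra in Four and Three Dimensions

Put $\omega_{n,k}=\mathcal I_{n,k*}\omega_n^{\rm WS}$. In the web of [5], these are the reduced momentum amplituhedron forms of [12]. That identification rests on the twistor-string representation [3, 4], which we do not reprove. The statements below concern the pushforwards themselves.

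Theorem 2 gives $\omega_{n,k}$ for all $n$ and $k$ as a sum over planar trees. We write out the NMHV case.

At $t=0$, Theorem 2 says that $\mathsf V_S$ is evaluation at $z_f=w_f$. By Lemma 4(b), $\mathsf V_S^f$ is then the same evaluation with $z_f=\infty$. Let $\theta_A(\zeta)$ be $\mathrm{Res}_A\,\omega_n^{\rm WS}$, evaluated with the punctures at $w_i$ and the node at $\zeta$ on both components. The coefficient of $t$ in (4.3) is
$$\omega_{n,3}=\sum_{A\ \rm planar}\Big(\mathrm d\log h_A\wedge\theta_A(w_A)+\mathrm d\log x_A\wedge\theta_A(\infty)\Big)-(n-3)\,\omega_{n,2}.$$
The sum has one term for each of the $n(n-3)/2$ planar channels.

The values $t=1$ and $t=-1$ give
$$\sum_k\omega_{n,k}=\omega_n^{\rm ABHY}\big|_{4D},\qquad\sum_k(-1)^{k-n/2}\,\omega_{n,k}\big|_{3D}=\mathcal I^{3D}_{n*}\omega_n^{\rm WS}\quad(n\text{ even}).$$
The first relation is the one observed in [12], and for pushforwards it simply expresses the decomposition into sectors. The second is a three-dimensional counterpart of the kind anticipated in [5, 13]. At six points the two combine to
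$$\mathcal I^{3D}_{6*}\omega_6^{\rm WS}=\omega_6^{\rm ABHY}\big|_{3D}-4\,\omega_6^{\rm WS}(\lambda).$$

## 8 Conclusions and Outlook

For logarithmic forms, the Gröbner bases of [5] can be replaced by explicit sums over trees. The single expression (4.3) contains every four-dimensional sector and every three-dimensional type of solution, at all multiplicities and in all degrees. Theorem 1 applies more widely, for example to the likelihood equations of any smooth very affine model.

Two parts of the web in [5] are not addressed here: forms that retain their little-group dependence, and six dimensions. In both cases the method calls for an analogue of Lemma 3, together with vertex rules whose spurious poles cancel.

## A Results from Algebraic Geometry

**Theorem A.1** (Logarithmic Gauss–Bonnet; see [6]). *Let $X$ be smooth and projective of dimension $r$, and let $D$ be a simple normal crossing divisor. Then $\int_Xc_r(\Omega^1_X(\log D))=(-1)^r\chi(X\setminus D)$.*

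**Theorem A.2** (Sector counting [11]). *For generic four-dimensional kinematics and $1\le d\le n-3$, the fibre of $\Gamma_d$ consists of $\left\langle{n-3\atop d-1}\right\rangle$ points, an Eulerian number.*

By a dimension count, $N$ has no zeros at these points, so different sectors give different solutions. The Eulerian numbers add up to $(n-3)!$. These are therefore all the solutions, and each is simple.

**Theorem A.3** (Grothendieck [17]). *A local complete intersection that is factorial in codimension at most three is factorial.* A positively graded normal domain over $\mathbb C$ is factorial if its localization at the origin is.

The standard facts about $\overline{\mathcal M}_{0,n}$ and the scattering equations used in Section 2 are reviewed in [7, 18].
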